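\documentclass[aps,prl,10pt,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\heading}[1]{\par\medskip\textbf{#1}\quad\ignorespaces}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Unambiguous path discrimination at the dark exits\\
of a multipath interferometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Path marking lets some particles reach the dark exit of an interferometer,
and it is natural to ask how many of them have a path that can be named with
certainty.
For two equally likely paths all of them do, and the probability $Q$ of an
inconclusive reading of the marker equals the fringe visibility.
We determine what becomes of these two facts for any number of paths, with
arbitrary path probabilities and arbitrary pure marker states.
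The role of the visibility is taken by the extinction $V$ at the darkest exit
that is open to all paths.
Both facts remain true for three paths and can fail for four.
However many paths there are, $V\le Q\le V(1-\ln V)$, and at least the fraction
$1+V\ln V/(1-V)$ of the particles at the darkest exit have a known path.
These bounds are optimal.
We also find the optimal bounds for $k$ jointly monitored exits, where the
two-path behavior is guaranteed exactly when there are fewer than $(k+1)^2$
paths.
\end{abstract}

\maketitle

\heading{Introduction}
The debate about the past of a particle in Vaidman's nested interferometer
\cite{Vaidman} has drawn attention to the few particles that leave a balanced
loop through its dark exit.
Englert \textit{et al.} \cite{Englert} predicted that unambiguous state
discrimination (USD) of the path marker reveals the path of each of them.
Len \textit{et al.} \cite{Len} confirmed this with photon pairs in a two-path
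interferometer.
They also showed that the probability of the inconclusive outcome equals the
fringe visibility.
For two paths, then, the interference pattern tells us how much error-free path
knowledge is available.

Here we settle to what extent this is so for $N$ paths.
We compare the least probability $Q$ of the inconclusive outcome with the
extinction $V$, a generalization of the visibility that measures how dark an
exit can be made while it stays open to every path.
Our main result is
\begin{equation}\label{eq:main}
  V\le Q\le V(1-\ln V)\,,
\end{equation}
for all $N$, all path probabilities, and all pure marker states.
The lower bound is attained, and the upper bound is approached arbitrarily
closely, for every value of $V$.
We also obtain the optimal guarantee for the fraction of particles with a known
path at the darkest exit, and we extend both results to several exits.
The work is entirely analytical.

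Multipath duality relations have a large literature; see, for example,
Refs.~\cite{Bera,Bagan,Biswas,Melo}.
The standard relation for USD bounds $Q$ from below by the normalized coherence
\cite{Zhang,Bera}.
Closest to our work is Bandyopadhyay's bound \cite{Bandyo}, which in
interferometric terms says that $Q$ is at least the depth of the darkest fringe
found by scanning the phases.
Building on Ref.~\cite{Pang}, he proved equality when the optimal USD is an
``interior nonsingular point,'' and he left open whether it holds at all
interior singular points.
We answer this question as well.
The lower bound in Eq.~(\ref{eq:main}) is an elementary strengthening of these
earlier bounds.
The upper bound is the substantial part, and we know of no earlier converse of
this kind that is independent of $N$.

Our methods come from semidefinite programming \cite{Eldar,VB}.
The rank reduction is that for extreme correlation matrices
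\cite{Loewy,LiTam}, and the randomized rounding follows the idea of Charikar
and Wirth \cite{CW}.
Our extremal markers adapt the sphere constructions used for the Grothendieck
constant of the complete graph \cite{AMMN,KO,WuYang}.
That constant belongs to the problem with phases only, and it grows like
$\frac12\ln N$ in the complex case \cite{WuYang}.
When amplitudes can be adjusted too, the known comparison bounds $(1-V)/(1-Q)$
by a multiple of $N$ \cite{Luo}.
Neither result yields Eq.~(\ref{eq:main}).

\heading{Scheme of the interferometer}
Particle and marker are in the state $\sum_{j=1}^N\psi_j|j\rangle|m_j\rangle$,
with $\psi_j\ne0$ and normalized marker states $|m_j\rangle$, which need not be
linearly independent.
The density matrix of the particle has the elements
$\rho_{jl}=\psi_j\psi_l^*\langle m_l|m_j\rangle$.
Every density matrix with positive diagonal arises in this way.

The paths are recombined by phase shifters and beam splitters, possibly with
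extra empty inputs, and we monitor $k$ of the exits.
The case $k=1$ is that of a single detector.
The probability of a click is $\tr\{F^\dagger\rho F\}$, where the $N\times k$
matrix $F$ can be chosen freely up to an overall factor.
A particle sent along path $j$ alone would give a click with probability
$|F_j|^2$, the squared length of the $j$th row.

An exit is trivially dark if no path leads to it.
We therefore measure the click probability in units of the smallest $|F_j|^2$.
Accordingly, we call an $N\times k$ matrix $z$ \emph{admissible} if all its rows
obey $|z_j|\ge1$, and we define
\begin{equation}\label{eq:I}
  I(z)=\tr\{z^\dagger\rho z\}\,,\qquad
  1-V_k=\min_{z\ \text{admissible}}I(z)\,.
\end{equation}
The minimum exists (see the Appendix), and any minimizer is a set of
\emph{darkest exits}.
We call $V_k$ the \emph{extinction} and write $V=V_1$.
A column of independent random phase factors gives $I=1$ on average, so that
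$0\le V_k\le1$.
The extinction is found from the particle's click rates alone.

For two equally likely paths, the 50/50 beam splitter gives the darkest exit,
and $V=|\langle m_1|m_2\rangle|$ is the usual visibility.
In general we must allow other splitting ratios.
For instance, two paths with identical markers have $Q=1$, whereas the fringe
depth $2|\psi_1\psi_2|$ behind a 50/50 beam splitter can be arbitrarily small.

\heading{Subensembles with and without a known path}
A USD of the marker splits the particle's state into two parts,
\begin{equation}\label{eq:split}
  \rho=D+M\,,\qquad D\ge0\ \text{diagonal},\quad M\ge0\,.
\end{equation}
The entry $D_j$ is the probability of identifying path $j$, and $M$ belongs to
the inconclusive outcome.
Since the joint state is pure, every such splitting is realized by some
measurement of the marker \cite{HJW}.
The optimal success probability is thus
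\begin{equation}
  S=1-Q=\max\tr D\,,
\end{equation}
and $Q$ is also known as the coherence weight of $\rho$ \cite{Bu}.

The intensity at the monitored exits splits accordingly,
\begin{equation}\label{eq:two}
  I(z)=\sum_jD_j|z_j|^2+\tr\{z^\dagger Mz\}\ge\tr D
\end{equation}
for admissible $z$.
The first term counts the detected particles with a known path, and we write $K$
for its ratio to $I(z)$.
Equation (\ref{eq:two}) gives
\begin{equation}\label{eq:easy}
  Q\ge V_k\,,\qquad K\ge\frac{1-Q}{1-V_k}\,,
\end{equation}
where $K$ refers to an optimal USD and to darkest exits with $V_k<1$.
In the Appendix we show that $V\ge\sum_{j\ne l}|\rho_{jl}|/(N-1)$, so that
$Q\ge V$ contains the relation of Refs.~\cite{Zhang,Bera}.

For the converse we need the following form of semidefinite duality, also proved
in the Appendix.
Let $r=\lfloor\sqrt N\rfloor$.
For an optimal USD there is an $N\times r$ matrix $w$ with
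\begin{equation}\label{eq:w}
  Mw=0\,,\quad |w_j|\ge1\,,\quad |w_j|=1\ \text{if}\ D_j>0\,.
\end{equation}
A generic linear combination of the columns of $w$ has no zero entry.
Hence there is always one exit, open to all paths, that no particle with the
inconclusive outcome can reach.
In this sense the inconclusive subensemble interferes fully for every $N$, as it
does for $N=2$ \cite{Len}.
This exit, however, need not be the darkest one.

\heading{Darkest exits with few paths}
\emph{There is a USD that identifies the path of every particle at a set of $k$
darkest exits if and only if $Q=V_k$.
This equality holds for all $N$-path states if and only if $N<(k+1)^2$.}

If $Q=V_k$, then Eq.~(\ref{eq:two}) forces $Mz=0$ for every optimal USD and
every darkest $z$, so that there are no inconclusive events at these exits.
Conversely, suppose that $Mz=0$ for some USD and some darkest $z$.
Then $\rho z=Dz$, and multiplying row $j$ by $1-\delta$ changes $I(z)$ by
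$-2\delta D_j|z_j|^2+O(\delta^2)$.
Since $z$ is a minimizer, $D_j=0$ whenever $|z_j|>1$.
It follows that $I(z)=\tr D\le S$, and so $Q=V_k$.

If $N<(k+1)^2$, then $r\le k$.
The matrix $w$, padded with zero columns, is admissible and has $I(w)=S$.
Hence $Q=V_k$.

For $N=(k+1)^2$, choose unit vectors $u_j\in\mathbb{C}^{k+1}$ whose projectors
$u_ju_j^\dagger$ span the hermitian matrices.
Let $w$ have the rows $u_j^\dagger$, let $P$ project on the range of $w$, and
take $\rho=c(2\,\one-P)$ with a normalizing constant $c$.
The splitting with $D=c\one$ and $M=c(\one-P)$ is optimal, because
$I(w)=\tr D$ and Eq.~(\ref{eq:two}) applies to any number of columns.
An admissible $N\times k$ matrix with $I(z)=S$ would have $Mz=0$ and $|z_j|=1$.
Then $z=wB$ with $u_j^\dagger BB^\dagger u_j=1$ for all $j$, which implies
$BB^\dagger=\one$.
This is impossible for a $(k+1)\times k$ matrix $B$, and therefore $Q>V_k$.

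To cover larger $N$, note that both optimizations separate into blocks for a
direct sum:
\begin{equation}\label{eq:sum}
  \begin{gathered}
  \rho=p\rho'\oplus(1-p)\rho''\quad\text{has}\\
  (V_k,Q)=p\,(V_k',Q')+(1-p)\,(V_k'',Q'')\,.
  \end{gathered}
\end{equation}
The gap thus survives when we add paths with orthogonal markers.

In particular, both findings of Ref.~\cite{Len} hold at the darkest exit of every
three-path interferometer with pure marker states, whatever the overlaps and the
path probabilities.

\heading{A four-path example}
Let $w$ be the $4\times2$ matrix with rows $u_j^\dagger$, where the qubit states
$u_j$ form a regular tetrahedron on the Bloch sphere, and take
\begin{equation}\label{eq:tetra}
  \rho=\tfrac18\bigl(3\,\one-ww^\dagger\bigr)\,.
\end{equation}
The four paths are equally likely, and all marker overlaps have modulus
$1/\sqrt{12}$.
Since $w^\dagger w=2\,\one$, the splitting with $D=\frac18\one$ is feasible and
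obeys Eq.~(\ref{eq:w}), so it is optimal.
The Appendix shows that every darkest exit has $|z_j|=1$ for all $j$, and that
\begin{equation}\label{eq:tetra2}
  Q=\frac12\,,\quad V=\frac{\sqrt3}{4}\,,\quad
  K=\frac{2}{4-\sqrt3}\simeq0.88\,.
\end{equation}
No USD gives a larger $K$ there.
The gap between $Q$ and $V$ persists under all small perturbations.
Indeed, $(1-\delta)\rho\le\rho'\le(1+\delta)\rho$ implies the same relative
bounds for $S$ and for $1-V$, and $\rho$ is positive definite.

This answers the question of Ref.~\cite{Bandyo}.
The bound proved there is $S\le\min I(z)$ over columns $z$ of phase factors, and
``interior'' means that all $D_j$ are positive.
For $N\le3$, the matrix $w$ of Eq.~(\ref{eq:w}) is then itself a column of phase
factors, and the bound is attained at every interior point, singular or not.
Equation (\ref{eq:tetra}), extended by Eq.~(\ref{eq:sum}), gives an interior
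optimum that does not attain it for every $N\ge4$.

\heading{Inconclusive outcomes and extinction}
We now bound the gap for any number of paths.
For $0<v<1$, define $\Phi_k(v)$ with the aid of a parameter $\tau>0$ by
\begin{equation}\label{eq:Phi}
  v=\e^{-\tau}\sum_{n=0}^{k-1}\frac{\tau^n}{n!}\,,\qquad
  \Phi_k(v)=\e^{-\tau}\sum_{n=0}^{k}\frac{\tau^n}{n!}\,.
\end{equation}
In particular, $\Phi_1(v)=v(1-\ln v)$.

\emph{If $V_k$ is $0$ or $1$, then $Q=V_k$.
Otherwise, for all $N$,}
\begin{equation}\label{eq:thm}
  V_k\le Q<\Phi_k(V_k)\,,
\end{equation}
\emph{and an optimal USD achieves}
\begin{equation}\label{eq:K}
  K>\frac{1-\Phi_k(V_k)}{1-V_k}
\end{equation}
\emph{at every set of $k$ darkest exits.}

In view of Eq.~(\ref{eq:easy}), only the upper bound on $Q$ needs a proof.
We may assume $r>k$, as otherwise $Q=V_k$.
The idea is to compress the $r$ columns of $w$ into $k$ columns at random, and
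then to lengthen the rows that have become too short.

Let $U$ be a uniformly distributed $r\times k$ isometry, $U^\dagger U=\one$.
For a fixed unit vector $u$, put
\begin{equation}\label{eq:X}
  X_r=\frac rk\,|U^\dagger u|^2\,.
\end{equation}
Then $kX_r/r$ has the beta distribution with parameters $k$ and $r-k$, and
$\E X_r=1$.
For $t>0$, the matrix $x=\sqrt{r/(kt)}\,wU$ obeys $Mx=0$, and $|x_j|^2$ is
distributed as $|w_j|^2X_r/t$.

We keep $z_j=x_j$ if $|x_j|\ge1$.
If $|x_j|<1$, we write $x_j=|x_j|\,y_j$ with a unit row $y_j$ and put
\begin{equation}
  z_j=\Bigl(|x_j|\pm\mathrm{i}\sqrt{1-|x_j|^2}\Bigr)\,y_j\,,
\end{equation}
with independent fair signs.
The resulting $z$ is admissible.
The rows of $z-x$ are independent with zero mean when $U$ is fixed, and
$\rho x=Dx$.
The average of $I(z)$ over the signs is therefore
\begin{equation}
  \sum_jD_j|x_j|^2+\sum_j\rho_{jj}\bigl(1-|x_j|^2\bigr)_+\,,
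\end{equation}
where $(\cdot)_+$ denotes the positive part.
Now we average over $U$.
The first sum gives $S/t$, because $|w_j|=1$ when $D_j>0$.
The second gives at most $\E(1-X_r/t)_+$, because $|w_j|\ge1$ and $\tr\rho=1$.
The minimum of $I(z)$ cannot exceed its average, so that
\begin{equation}
  t(1-V_k)\le 1-Q+\E(t-X_r)_+\,.
\end{equation}
With $\E(t-X_r)_+=t-1+\E(X_r-t)_+$, this becomes
\begin{equation}\label{eq:lin}
  Q\le tV_k+\E(X_r-t)_+\qquad\text{for all } t>0\,.
\end{equation}
If $V_k=0$, the choice $t=r/k$ gives $Q=0$.
If $V_k=1$, then $Q=1$ by Eq.~(\ref{eq:easy}).

For $V_k=v$ strictly between $0$ and $1$, the right-hand side of
Eq.~(\ref{eq:lin}) is smallest when $\operatorname{prob}(X_r>t)=v$.
Its value there is
\begin{equation}\label{eq:Phir}
  \Phi_{k,r}(v)=\E\bigl[X_r\,1_{\{X_r>t\}}\bigr]\,.
\end{equation}
For one exit, $\operatorname{prob}(X_r>t)=(1-t/r)^{r-1}$, and we get
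\begin{equation}\label{eq:finite}
  Q\le\Phi_{1,r}(V)=rV-(r-1)V^{r/(r-1)}\,.
\end{equation}

To remove the dependence on $r$, let $Y$ be independent of $X_r$, with $rY$
gamma distributed with shape $r$ and unit scale.
Then $Y$ has mean $1$ and variance $1/r$.
The product $X=X_rY$ has the same distribution for all $r$: $kX$ is gamma
distributed with shape $k$.
Jensen's inequality for the average over $Y$ is strict here, and
$\E|X-X_r|=\E|Y-1|\le r^{-1/2}$.
Hence
\begin{equation}
  0<\E(X-t)_+-\E(X_r-t)_+\le r^{-1/2}\,.
\end{equation}
The minimum of $tv+\E(X-t)_+$ is attained where
$\operatorname{prob}(X>t)=v$, and it is the $\Phi_k(v)$ of Eq.~(\ref{eq:Phi})
with $\tau=kt$.
We conclude that
\begin{equation}\label{eq:conv}
  \Phi_k(v)-r^{-1/2}\le\Phi_{k,r}(v)<\Phi_k(v)\,,
\end{equation}
which completes the proof of Eqs.~(\ref{eq:thm}) and (\ref{eq:K}).

\begin{table}[t]
\caption{\label{tbl}%
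Guarantees for one monitored exit and $0<V<1$.
The last row is optimal when the number of paths is unrestricted.
The middle row is Eq.~(\ref{eq:finite}) for $r=2$; we do not claim that it is
optimal for these values of $N$.}
\begin{ruledtabular}
\begin{tabular}{lll}
paths & inconclusive outcomes & known-path fraction\\ \hline
$N\le3$ & $Q=V$ & $K=1$\\
$4\le N\le8$ & $V\le Q\le 2V-V^2$ & $K\ge1-V$\\[0.5ex]
any $N$ & $V\le Q<V(1-\ln V)$ & $K>1+\dfrac{V\ln V}{1-V}$\\[1.5ex]
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tbl} collects the results for one exit.
They imply $S\ge\frac12(1-V)^2$: light that cannot be extinguished certifies
error-free path knowledge, in an amount that does not depend on $N$.
The normalized coherence offers no such guarantee.
For $N/2$ mutually orthogonal pairs of identical markers on equally likely
paths, it is $1/(N-1)$ while $S=0$.
Further, the maximum over $\tau$ in Eq.~(\ref{eq:Phi}) gives
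\begin{equation}\label{eq:gap}
  0\le Q-V_k<\frac{k^k\e^{-k}}{k!}<\frac{1}{\sqrt{2\pi k}}\,.
\end{equation}
A fixed number of detectors thus locates $Q$ to a fixed accuracy in an
interferometer of any size.
For one detector the gap is less than $1/\e$.

\heading{Markers that approach the bounds}
\emph{For every $k$ and every $0<v<1$, there is a sequence of interferometers
with equally likely paths and linearly independent markers for which}
\begin{equation}\label{eq:sharp}
  V_k\to v\,,\quad Q\to\Phi_k(v)\,,\quad K\to\frac{1-\Phi_k(v)}{1-v}\,.
\end{equation}
\emph{Here $K$ may be taken at any set of darkest exits, and with the USD that
is best for those exits.}

The construction is in the Appendix.
Its paths come in many large bundles, labeled by points on a high-dimensional
sphere.
The overlaps are chosen such that the bundle averages of a darkest $z$ must be
nearly an affine function of the label.
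Such functions have nearly Gaussian values, and so the random compression used
above cannot be beaten.
In these examples the ordinary symmetric exit, with equal amplitudes for all
paths, is asymptotically as dark as any.

It follows that \emph{the pairs $(V_k,Q)$ that can be realized with finitely many
paths are exactly $(0,0)$, $(1,1)$, and those allowed by Eq.~(\ref{eq:thm})}.
Indeed, the realizable set is convex by Eq.~(\ref{eq:sum}).
It contains the diagonal $Q=V_k$, which two equally likely paths supply, and its
closure contains the curve $Q=\Phi_k(V_k)$.
A convex set contains the interior of its closure, and hence all points strictly
between the diagonal and the curve.
The first upper bound in Eq.~(\ref{eq:gap}) is therefore optimal, too.

\heading{Summary}
Every particle at the $k$ darkest exits can be assigned its path without error
when there are fewer than $(k+1)^2$ paths, and not in general otherwise.
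For any number of paths, the extinction confines the probability of the
inconclusive outcome to the region of Eq.~(\ref{eq:thm}), every point of which
occurs, and Eq.~(\ref{eq:K}) is the optimal guarantee for the known-path fraction.
For one exit, the equality of visibility and inconclusive probability observed
in Ref.~\cite{Len} becomes $V\le Q\le V(1-\ln V)$.

The upper bound requires pure marker states.
A maximally mixed marker qubit that undergoes $\sigma_z$ on one of two paths has
$V=0$ and reveals nothing about the path.
We have not determined the exact region for a fixed $N\ge(k+1)^2$.

\begin{center}\textbf{APPENDIX}\end{center}

\heading{Duality and rank reduction}
Let $J$ be the set of paths $j$ for which some vector in the kernel of $\rho$ has
a nonzero $j$th entry.
A suitably scaled generic kernel vector $n$ has $|n_j|\ge1$ for all $j\in J$, and
$n_j=0$ otherwise; we put $n=0$ if $J$ is empty.
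Since $n^\dagger Dn\le n^\dagger\rho n=0$, every splitting (\ref{eq:split}) has
$D_j=0$ on $J$.
The basis vectors with $j\notin J$ lie in the range $R$ of $\rho$, on which
$\rho$ is positive definite.

Projecting the columns of $z$ onto $R$ changes neither $I(z)$ nor the rows with
$j\notin J$.
On $R$, the function $I(z)$ has compact sublevel sets, so it has a minimum under
the constraints for $j\notin J$.
Adding a large multiple of $n$ to one column then meets the remaining
constraints at no cost.
Hence the minimum in Eq.~(\ref{eq:I}) exists.

On $R$, the maximization of $\tr D$ is dual to the minimization of
$\tr\{\rho Z\}$ over $Z\ge0$ with $Z_{jj}\ge1$ for $j\notin J$.
Both programs are strictly feasible, so that both optima are attained and are
equal \cite{VB}.
After adding $nn^\dagger$ to a dual optimum, we have $Z\ge0$ with $Z_{jj}\ge1$
for all $j$ and $\tr\{\rho Z\}=S$.
For an optimal splitting,
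\begin{equation}
  0=\tr\{\rho Z\}-\tr D=\tr\{MZ\}+\sum_jD_j(Z_{jj}-1)\,.
\end{equation}
All terms are nonnegative.
Thus $MZ=0$, and $Z_{jj}=1$ if $D_j>0$.

The matrices $Z'\ge0$ with $MZ'=0$ and the same diagonal as $Z$ form a nonempty
compact convex set.
Write an extreme point as $ww^\dagger$, where $w$ has $r'$ linearly independent
columns.
If $r'^2>N$, there is a nonzero hermitian $r'\times r'$ matrix $\Delta$ for which
$w\Delta w^\dagger$ has zero diagonal.
Then both $w(\one\pm\delta\Delta)w^\dagger$ are in the set for small $\delta$,
contrary to extremality.
So $r'\le\lfloor\sqrt N\rfloor$, and padding $w$ with zero columns gives
Eq.~(\ref{eq:w}).

\heading{Comparison with the normalized coherence}
Divide the paths into blocks of two or three.
Choose a darkest exit for each block of $\rho$, and join these columns with
independent random phases.
The terms between different blocks average to zero.
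Since $Q=V$ for two and three paths, we get $V\ge\sum_b\tr M_b$, where $M_b$ is
the inconclusive part of an optimal splitting of the unnormalized block $b$.

For a block of size $\nu$, the inequalities
$|\rho_{jl}|\le\frac12[(M_b)_{jj}+(M_b)_{ll}]$ for $j\ne l$ give
$\tr M_b\ge\sum_{j\ne l\in b}|\rho_{jl}|/(\nu-1)$.
The weights $1/(\nu-1)$ of the ordered pairs add up to $\nu$ in each block, and
to $N$ altogether.
Averaging over all permutations of the paths spreads this total evenly over the
$N(N-1)$ ordered pairs.
The result is $V\ge\sum_{j\ne l}|\rho_{jl}|/(N-1)$.

\heading{Details of the four-path example}
Suppose that the largest entry of a darkest $z$ has $|z_j|>1$.
Then $I$ is stationary in $z_j$, that is, $(\rho z)_j=0$.
Since $|u_j^\dagger u_l|=c_0=1/\sqrt3$ for $j\ne l$, this requires
$2|z_j|\le\sqrt3\,|z_j|$, which is false.
Hence all $|z_j|=1$, and $I(z)=\frac18(12-|w^\dagger z|^2)$.

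The largest value of $|w^\dagger z|$ over phase factors is the largest value of
$\sum_jc_j$, where $c_j=|u_j^\dagger g|$ and $g$ is a unit vector.
For the tetrahedron, $\sum_jc_j^2=2$ and $\sum_jc_j^4=\frac43$ for every $g$.
The polynomial
\begin{equation}
  p(c)=(c-c_0)^2(1-c)(c+1+2c_0)
\end{equation}
is nonnegative on $[0,1]$.
It has no cubic term, and its linear coefficient $-2c_0(1+c_0)^2$ is negative.
Therefore $\sum_jc_j$ is largest when $\sum_jp(c_j)=0$, which happens for
$g=u_1$.
The maximum is $1+\sqrt3$, and so $\min I=1-\sqrt3/4$.
Because all $|z_j|=1$, any USD has $K=\tr D/I(z)$ at a darkest exit.
This establishes Eq.~(\ref{eq:tetra2}).

\heading{Points on the sphere}
We turn to Eq.~(\ref{eq:sharp}).
Fix $k$, $0<v<1$, and $r>k$, where $r$ is now a free parameter unrelated to $N$.
Put $q=\Phi_{k,r}(v)$.
Equation (\ref{eq:Phir}) shows that $v<q<1$, since $X_r$ is positive and
nonconstant with mean $1$.

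Let $\epsilon>0$ be small.
By smoothing the step function in Eq.~(\ref{eq:Phir}), we find a continuous
function $\chi$ with values in $[0,1]$ such that
\begin{equation}
  \bigl|\E\chi(X_r)-v\bigr|\le\frac\epsilon2\,,\quad
  \E\bigl[X_r\chi(X_r)\bigr]\ge q-\frac\epsilon2\,.
\end{equation}
For an $r\times k$ isometry $U$ and a unit vector $u\in\mathbb{C}^r$, put
$h_U(u)=\chi\bigl(\frac rk|U^\dagger u|^2\bigr)$.
If $u$ is uniformly distributed, $h_U(u)$ has mean $\E\chi(X_r)$.
The mean of the matrix $r\,h_U(u)\,U^\dagger uu^\dagger U$ commutes with all
$k\times k$ unitaries, and its trace identifies it as
$\E[X_r\chi(X_r)]\,\one$.

Draw many independent, uniformly distributed orthonormal bases of
$\mathbb{C}^r$.
Let $u_1,\dots,u_m$ list all their vectors and the negatives of these, and let
$\av{\cdot}$ denote the average over the list.
For every draw and every $U$,
\begin{equation}\label{eq:exact}
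  \av{u}=0\,,\quad\av{h_U\,u}=0\,,\quad\av{r\,uu^\dagger}=\one\,.
\end{equation}
The functions above are jointly continuous in $u$ and $U$, which range over
compact sets.
The law of large numbers therefore holds uniformly in $U$, as one sees by
applying it on a finite net.
So we can fix a list such that, for all $U$,
\begin{equation}\label{eq:approx}
  \bigl|\av{h_U}-v\bigr|\le\epsilon\,,\quad
  \av{r\,h_U\,U^\dagger uu^\dagger U}\ge(q-\epsilon)\one\,.
\end{equation}

\heading{The extremal markers}
Take $N=mL$ paths, labeled $(\alpha,\beta)$ with $\alpha=1,\dots,m$ and
$\beta=1,\dots,L$.
From now on $\av{\cdot}$ is the average over all paths.
Among the columns whose entries depend on $\alpha$ only, consider three mutually
orthogonal subspaces: the constant columns, the columns with entries
$u_\alpha^\dagger g$ for $g\in\mathbb{C}^r$, and the orthogonal complement of
these two.
Their projectors $P_0$, $P_1$, $P_2$ have constant diagonals, equal to $1/N$,
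$r/N$, and $(m-1-r)/N$ by Eq.~(\ref{eq:exact}).
We define
\begin{equation}\label{eq:G}
  \rho=\frac1{\gamma N}
  \Bigl(\one-v'P_0-q'P_1+\frac1\epsilon P_2\Bigr)
\end{equation}
with
\begin{equation}
  v'=(1-\epsilon)(v-\epsilon)\,,\quad
  q'=(1-\epsilon)(q-\epsilon)-\sqrt\epsilon\,,
\end{equation}
where $\gamma$ ensures unit trace.
For small $\epsilon$ we have $0<v'<q'<1$.
Then $\rho$ is positive definite with $\rho_{jj}=1/N$, so that the paths are
equally likely and the markers are linearly independent.
Also, $\gamma\to1$ when $L\to\infty$ with all else fixed.

The smallest eigenvalue of $\rho$ is $(1-q')/(\gamma N)$, and this multiple of
$\one$ is a feasible $D$.
The matrix $Z=NP_1/r\ge0$ has unit diagonal, so that every feasible $D$ obeys
$\tr D=\tr\{DZ\}\le\tr\{\rho Z\}=(1-q')/\gamma$.
Hence
\begin{equation}\label{eq:S}
  S=(1-q')/\gamma\,.
\end{equation}

\heading{Their darkest exits}
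Let $z$ be admissible, and let $f_\alpha$ be the average of its rows over
$\beta$.
The three projectors decompose this average as
\begin{equation}
  f_\alpha=a+\ell_\alpha+b_\alpha\,,\qquad
  \ell_\alpha=\sqrt r\,u_\alpha^\dagger B\,,
\end{equation}
with a constant row $a$ and an $r\times k$ matrix $B$.
With $s=\av{|\ell|^2}=\tr\{B^\dagger B\}$, we have
\begin{equation}\label{eq:gI}
  \gamma I(z)=\av{|z|^2}-v'|a|^2-q's+\frac1\epsilon\av{|b|^2}\,.
\end{equation}
Since $B$ has only $k$ columns, $B=UC$ for some $r\times k$ isometry $U$ and some
$k\times k$ matrix $C$.
Put $h_\alpha=h_U(u_\alpha)$.
Equations (\ref{eq:exact}) and (\ref{eq:approx}) give $\av{h\ell}=0$ and
\begin{equation}
  \av{h\,|a+\ell|^2}\ge(v-\epsilon)|a|^2+(q-\epsilon)s\,.
\end{equation}
The average of $|z_{\alpha\beta}|^2$ over $\beta$ is at least $1$ and at least
$|f_\alpha|^2$, and hence at least $1-h_\alpha+h_\alpha|f_\alpha|^2$.
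Moreover, $|f|^2\ge(1-\epsilon)|a+\ell|^2-|b|^2/\epsilon$.
Together these yield
\begin{equation}
  \av{|z|^2}\ge1-v-\epsilon+v'|a|^2+(q'+\sqrt\epsilon)s
  -\frac1\epsilon\av{|b|^2}\,,
\end{equation}
and Eq.~(\ref{eq:gI}) turns into
\begin{equation}\label{eq:low}
  \gamma I(z)\ge1-v-\epsilon+\sqrt\epsilon\,s\,.
\end{equation}
The symmetric exit, for which all rows are $(1,0,\dots,0)$, has
$\gamma I=1-v'\le1-v+2\epsilon$.
Therefore
\begin{equation}\label{eq:V}
  1-v-\epsilon\le\gamma(1-V_k)\le1-v+2\epsilon\,,
\end{equation}
and every darkest $z$ has $s\le3\sqrt\epsilon$.

It remains to bound $K$.
For a darkest $z$, Eq.~(\ref{eq:gI}) and $|a|^2\le\av{|z|^2}$ give
$(1-v')\av{|z|^2}-s\le\gamma I(z)\le1-v'$.
Thus $\av{|z|^2}-1\le3\sqrt\epsilon/(1-v)$.
Any USD, optimal or not, has $D_j\le\rho_{jj}=1/N$, so that
\begin{equation}\label{eq:Kup}
  \sum_jD_j|z_j|^2\le\tr D+\av{|z|^2}-1\le S+\frac{3\sqrt\epsilon}{1-v}\,.
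\end{equation}
An optimal USD makes the left-hand side at least $S$.

Let first $L\to\infty$ and then $\epsilon\to0$.
By Eqs.~(\ref{eq:S}), (\ref{eq:V}), and (\ref{eq:Kup}), we get $V_k\to v$ and
$Q\to q$, and the best $K$ tends to $(1-q)/(1-v)$.
Finally, $q\to\Phi_k(v)$ for $r\to\infty$ by Eq.~(\ref{eq:conv}).
A diagonal sequence establishes Eq.~(\ref{eq:sharp}).

\end{document}
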